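\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,mathtools,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short construction of strong solutions\\ to a beta-Wishart particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Jourdain and Kahn on strong solutions and multiple collisions for the beta-Wishart particle system. The coefficients are left untouched, and the particles are pushed apart by a jump of order $\delta$ whenever they come within distance $\delta$ of a collision. One inequality, for the sum of the $p$-th powers of their distances with $p<1$, shows that the jumps add up to $O(\delta^{1-p})$ and that the drift is uniformly integrable. The approximations then converge to a global strong solution. Multiple collisions are ruled out by McKean's argument.
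\end{abstract}

\section{Introduction}

Consider an $m\times n$ real matrix $G_t$, $m\geq n$, with independent Ornstein--Uhlenbeck entries: $dG_t=dW_t-\gamma G_tdt$. Bru \cite{Bru} showed that the eigenvalues of the Wishart process $G^\top G$ are Cox--Ingersoll--Ross processes coupled by a Coulomb repulsion. Her equations are the case $\alpha=m$, $\beta=1$ of the following system. Given $n\geq2$, $\alpha\geq0$, $\beta>0$, $\gamma\in\R$ and an $n$-dimensional Brownian motion $\mathbf B=(B^1,\dots,B^n)$, one looks for $\Lambda=(\lambda^1,\dots,\lambda^n)$ such that
\begin{equation}\label{eds}
\begin{gathered}
d\lambda^i_t=2\sqrt{\lambda^i_t}\,dB^i_t+\Bigg(\alpha-2\gamma\lambda^i_t+\beta\sum_{j\neq i}\frac{\lambda^i_t+\lambda^j_t}{\lambda^i_t-\lambda^j_t}\Bigg)dt,\qquad 1\leq i\leq n,\\
0\leq\lambda^1_t<\dots<\lambda^n_t\quad\text{a.s., for almost every }t.
\end{gathered}
\end{equation}
We abbreviate this as $d\Lambda_t=\sigma(\Lambda_t)d\mathbf B_t+b(\Lambda_t)dt$. The drift also reads
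\begin{equation}\label{drift}
b_i(\lambda)=a-2\gamma\lambda^i+2\beta\sum_{j\neq i}\frac{\lambda^i}{\lambda^i-\lambda^j},\qquad\text{where } a=\alpha-(n-1)\beta .
\end{equation}

The coefficients are smooth in $D=\{0<\lambda^1<\dots<\lambda^n\}$. The difficulty is that the process reaches $\partial D$ when $\beta$ or $a$ is small: particles meet each other, and the lowest one meets the origin. For $\beta<1$ and $a>0$, Jourdain and Kahn \cite{JK} constructed a unique strong solution until the first time two particles are at the origin together. They found the threshold $a=1-\beta$ for this to happen, and excluded simultaneous collisions between particles before that time. We reprove their result in full as Theorem \ref{main}.

The idea is as follows. We run \eqref{eds} inside $D$, and add $\delta(1,2,\dots,n)$ to the process each time one of the gaps $\lambda^i-\lambda^{i-1}$ falls to $\delta$, where $\lambda^0=0$. For $p<1$ close to $1$, the function
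\[
\Phi(\lambda)=\sum_{0\leq i<j\leq n}(\lambda^j-\lambda^i)^p
\]
of the process is a submartingale between jumps, up to a harmless term in $\gamma$. Each jump raises it by at least a constant times $\delta^p$. So there are $O(\delta^{-p})$ jumps on average, and their total size is $O(\delta^{1-p})$. As \eqref{eds} is stable in the $\ell^1$ norm, the approximations are Cauchy. The drift of $\Phi$ dominates a power larger than one of the interaction, so the limit solves \eqref{eds}.

The remainder of this section discusses earlier work. Section 2 contains the statements, Section 3 three lemmas, and Section 4 the proof of Theorem \ref{main}. The Appendix states the three textbook facts that we use besides It\^o's formula.

\paragraph{Link with multivalued equations and radial Dunkl processes.}
For $a>1$ and $\gamma=0$, the square roots of the coordinates form a radial Dunkl process, whose drift derives from a convex potential. Demni \cite{Demni} constructed it with C\'epa's theory of multivalued equations \cite{Cepa}, which C\'epa and L\'epingle had applied to Dyson's model \cite{CL97}. Convexity fails for $a<1$. The proof in \cite{JK} therefore alternates between two auxiliary systems, each with one kind of singularity removed. They are solved with C\'epa's theory, a separate argument showing that the reflection term vanishes, and Girsanov's theorem. Simultaneous collisions are then excluded by a theorem of L\'epingle \cite{Lep}.

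\paragraph{Link with invariant polynomials.}
Graczyk and Ma\l ecki \cite{GM} treated the case $\beta\geq1$ by passing to symmetric polynomials of the particles. Ma\l ecki \cite{Mal} developed this method into a general theory which allows collisions. He solves the equation for the invariant polynomials in the weak sense, returns to the particles, excludes boundary terms and sticking face by face, and concludes by pathwise uniqueness. This gives a global strong solution to \eqref{eds} for all $\beta>0$ and $a>0$ \cite[Proposition 18]{Mal}. Starting from his weak existence theorem, Lenczewska, Ma\l ecki and So\l tysiak \cite{LMS} treat signed particles and every real $\alpha$, for $\gamma=0$. Andraus, Hufnagel and Ma\l ecki \cite{AHM} use symmetric polynomials to exclude simultaneous collisions in general nondegenerate systems. Thus the global existence in Proposition \ref{global} below is known, and our contribution is the proof. It uses none of the results above, and it needs no weak solution, tightness argument or analysis of boundary terms.

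\paragraph{Link with other works.}
Several ingredients are borrowed. Lemma \ref{contraction} is the uniqueness argument of \cite[Theorem 5.3]{GM} and \cite[Lemma 3.1]{JK}, whose proof we include. In dimension one, Bessel processes which jump away from the origin by a small amount were used by Sheffield \cite{She}. Fournier and Jourdain \cite{FJ} used fractional powers of the distances between particles to control a singular drift in the Keller--Segel model. Lemma \ref{polar} is a local form of McKean's argument \cite{McK}; the idea of applying it to the squared distance to a face comes from \cite{CL07,Lep}. What we add is the inequality of Lemma \ref{key} and its use in counting jumps.

\section{Main results}

We work with a filtration $(\mathcal F_t)$ satisfying the usual conditions, for which $\mathbf B$ is a Brownian motion. The initial condition $\Lambda_0$ is $\mathcal F_0$-measurable, hence independent of $\mathbf B$, and takes values in $\overline D=\{0\leq\lambda^1\leq\dots\leq\lambda^n\}$. We write $|\lambda|=\sum_i|\lambda^i|$ and
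\[
S=\{0\leq\lambda^1<\dots<\lambda^n\}.
\]
The drift $b$ is defined and continuous on $S$.

\begin{definition}
Let $\mathcal T$ be a stopping time. A \textbf{solution} on $[0,\mathcal T)$ is an adapted continuous $\overline D$-valued process on this interval such that, a.s., $\Lambda_t\in S$ for almost every $t<\mathcal T$ and, for all $t<\mathcal T$,
\[
\int_0^t|b(\Lambda_s)|ds<\infty,\qquad \Lambda_t=\Lambda_0+\int_0^t\sigma(\Lambda_s)d\mathbf B_s+\int_0^tb(\Lambda_s)ds .
\]
It is \textbf{global} if $\mathcal T=\infty$, and \textbf{strong} if it is adapted to the augmented filtration generated by $\Lambda_0$ and $\mathbf B$.
\end{definition}

\begin{proposition}[Global solution]\label{global}
Assume $\beta>0$ and $\alpha-(n-1)\beta>0$. For every $\gamma\in\R$ and every $\Lambda_0$, the system \eqref{eds} has a global strong solution $\Lambda$. Any solution on an interval $[0,\mathcal T)$ with the same $\Lambda_0$ and $\mathbf B$ coincides a.s.\ with $\Lambda$ on that interval.
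\end{proposition}

The following is the main theorem of \cite{JK}.

\begin{theorem}\label{main}
Assume $0<\beta<1$, $\alpha-(n-1)\beta>0$ and $\lambda^2_0>0$ a.s. Then \eqref{eds} has a unique strong solution on $[0,\zeta)$, where
\[
\zeta=\lim_{\epsilon\to0}\zeta_\epsilon,\qquad \zeta_\epsilon=\inf\{t\geq0:\lambda^1_t\leq\epsilon\text{ and }\lambda^2_t-\lambda^1_t\leq\epsilon\}.
\]
It has the following properties.
\begin{enumerate}
\item[(i)] If $\gamma\in\R$ and $\alpha-(n-1)\beta\geq1-\beta$, then $\zeta=\infty$ a.s.
\item[(ii)] If $\gamma\geq0$ and $\alpha-(n-1)\beta<1-\beta$, then $\zeta<\infty$ a.s.
\item[(iii)] Almost surely, there are no $t\in(0,\zeta)$ and $1\leq i<j\leq n-1$ such that $\lambda^i_t=\lambda^{i+1}_t$ and $\lambda^j_t=\lambda^{j+1}_t$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof does not use $\beta<1$, and it gives (iii) at all times $t>0$ such that $\lambda^2_t>0$, including those after $\zeta$.
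\end{remark}

\section{Properties of the solutions}

From now on $a>0$ and $\beta>0$. The generator of \eqref{eds} is $\A=\sum_i\big(2\lambda^i\partial_i^2+b_i\partial_i\big)$. By \eqref{drift}, the partial sums $R_k(\lambda)=\lambda^1+\dots+\lambda^k$ satisfy on $S$
\begin{equation}\label{partial}
\A R_k=k\big(a+(k-1)\beta\big)-2\gamma R_k-2\beta\sum_{i\leq k<j}\frac{\lambda^i}{\lambda^j-\lambda^i}.
\end{equation}
In particular $\sum_ib_i(\lambda)=n\alpha-2\gamma|\lambda|$.

\begin{lemma}\label{contraction}
Let $X$ and $Y$ solve \eqref{eds} on a stochastic interval, with the same Brownian motion. On this interval,
\begin{equation}\label{l1}
d\big(e^{2\gamma t}|X_t-Y_t|\big)\leq dM_t,\qquad\text{where } dM_t=2e^{2\gamma t}\sum_{i=1}^n\Big|\sqrt{X^i_t}-\sqrt{Y^i_t}\Big|\,dB^i_t .
\end{equation}
In particular, two solutions with the same initial condition agree as long as both are defined.
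\end{lemma}

\begin{proof}
Let $\Delta=X-Y$ and $s_i=\sgn(\Delta^i)$. Since $d\langle\Delta^i\rangle_t\leq4|\Delta^i_t|dt$, Lemma \ref{tanaka} gives, after localization, $d|\Delta^i|=s_i\,d\Delta^i$. We sum over $i$. The terms in $\gamma$ contribute $-2\gamma|\Delta|$ to the drift, and each pair $i<j$ contributes
\[
\beta(s_j-s_i)\left(\frac{X^i+X^j}{X^j-X^i}-\frac{Y^i+Y^j}{Y^j-Y^i}\right)
=2\beta(s_j-s_i)\frac{X^j\Delta^i-X^i\Delta^j}{(X^j-X^i)(Y^j-Y^i)} .
\]
This is non-positive because $(s_j-s_i)\Delta^i\leq0\leq(s_j-s_i)\Delta^j$, which proves \eqref{l1}. If $X_0=Y_0$, then $0\leq e^{2\gamma t}|\Delta_t|\leq M_t$ with $M_0=0$. A non-negative local martingale started from $0$ vanishes, so $\Delta=0$.
\end{proof}

The next inequality is the heart of the construction. Since $a>0$ and $\beta>0$, we can fix once and for all
\[
p\in(0,1)\quad\text{such that}\quad p>1-\beta\quad\text{and}\quad p\geq1-\frac a2 .
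\]
With the convention $\lambda^0=0$, we set for $\lambda\in D$
\[
\Phi(\lambda)=\sum_{0\leq i<j\leq n}(\lambda^j-\lambda^i)^p,\qquad
H(\lambda)=\sum_{1\leq i<j\leq n}\frac{\lambda^i+\lambda^j}{(\lambda^j-\lambda^i)^{2-p}} .
\]

\begin{lemma}\label{key}
On $D$ we have $\A\Phi\geq cH-2\gamma p\,\Phi$, where $c=2p(p-1+\beta)>0$.
\end{lemma}

\begin{proof}
As $\Phi$ is homogeneous of degree $p$, the terms in $\gamma$ contribute $-2\gamma p\,\Phi$, and we may assume $\gamma=0$. By \eqref{drift}, the terms of $\Phi$ with $i=0$ give
\[
\A\sum_{j=1}^n(\lambda^j)^p=p(a+2p-2)\sum_{j=1}^n(\lambda^j)^{p-1}+2\beta p\sum_{1\leq i<j\leq n}\frac{(\lambda^j)^p-(\lambda^i)^p}{\lambda^j-\lambda^i}\geq0 .
\]
For $1\leq i<j\leq n$ and $u=\lambda^j-\lambda^i$, \eqref{drift} also gives
\[
b_j-b_i=2\beta\,\frac{\lambda^i+\lambda^j}{u}-2\beta u\sum_{l\neq i,j}\frac{\lambda^l}{(\lambda^l-\lambda^i)(\lambda^l-\lambda^j)},
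\]
and therefore
\[
\A u^p=c\,\frac{\lambda^i+\lambda^j}{u^{2-p}}-2\beta p\sum_{l\neq i,j}\frac{\lambda^l\,u^p}{(\lambda^l-\lambda^i)(\lambda^l-\lambda^j)} .
\]
We sum over the pairs. The first terms add up to $cH$. We group the others by triples of particles. A triple with positions $x<y<z$ contributes $-2\beta p$ times
\[
w_x(z-y)^p+w_y(z-x)^p+w_z(y-x)^p,
\]
where
\[
w_x=\frac{x}{(x-y)(x-z)},\qquad w_y=\frac{y}{(y-x)(y-z)},\qquad w_z=\frac{z}{(z-x)(z-y)} .
\]
These weights satisfy $w_x>0$, $w_z>0$ and $w_y=-w_x-w_z$. Since $z-x$ is the largest of the three distances, the weighted sum is negative, and the contribution of the triple is positive.
\end{proof}

The last lemma will give both (i) and (iii). It concerns functions $R$ with the same quadratic variation as a squared Bessel process, that is,
\begin{equation}\label{bessel}
\sum_{i=1}^n\lambda^i(\partial_iR)^2=R .
\end{equation}
For such a function, $\A f(R)=f'(R)\A R+2Rf''(R)$. The partial sums $R_k$ satisfy \eqref{bessel}.

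\begin{lemma}\label{polar}
Let $\Lambda$ be a global solution and $Z\subset\overline D$. Let $R:\overline D\to\R_+$ be continuous, zero on $Z$ and positive on $S$. Assume that each point of $Z$ is the centre of an open ball $U$ such that $R$ extends from $U\cap\overline D$ to a $C^2$ function on $U$ and, on $U\cap S$, satisfies \eqref{bessel} and
\[
\A R\geq2-KR
\]
for some constant $K\geq0$. Then a.s.\ $\Lambda_t\notin Z$ for all $t>0$.
\end{lemma}

\begin{proof}
Countably many of the balls cover $Z$, so we may fix one ball $U$ and show that $Z\cap U$ is not visited. On $U\cap S$ we have $\A\log R=(\A R-2)/R\geq-K$. For rational $s\geq0$, let
\[
\tau_s=\inf\{t\geq s:\Lambda_t\notin U\text{ or }R(\Lambda_t)=0\}.
\]
On the event $\{\tau_s>s\}\in\mathcal F_s$, It\^o's formula gives
\[
\log R(\Lambda_t)\geq\log R(\Lambda_s)-K(t-s)+M_t,\qquad s\leq t<\tau_s,
\]
where $M$ is a stochastic integral. If $\tau_s<\infty$, then $M$ is bounded above on $[s,\tau_s)$, since $R$ is bounded on $U\cap\overline D$. By Lemma \ref{dds}, $M$ then has a finite limit at $\tau_s$. Hence, a.s., for all rational $s$,
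\begin{equation}\label{mckean}
s<\tau_s<\infty\quad\Longrightarrow\quad R(\Lambda_{\tau_s})>0 .
\end{equation}
Suppose that $\Lambda_t\in Z\cap U$ for some $t>0$. The path stays in $U$ on some interval $[t',t]$ with $t'<t$. It is in $S$ at almost all times, so by continuity $R(\Lambda_s)>0$ for some rational $s\in(t',t)$. Then $s<\tau_s\leq t$ and $\Lambda_{\tau_s}\in U$, whence $R(\Lambda_{\tau_s})=0$. This contradicts \eqref{mckean}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first construct the global solution, and then study its collisions.

\begin{proof}[Proof of Proposition \ref{global}]
Uniqueness is contained in Lemma \ref{contraction}. For existence, we work in the augmented filtration of $(\Lambda_0,\mathbf B)$. We may assume $\E|\Lambda_0|<\infty$. Indeed, replacing $\PP$ by the equivalent probability with density proportional to $e^{-|\Lambda_0|}$ leaves $\mathbf B$ a Brownian motion and does not change stochastic integrals. Below, $T>0$ is arbitrary, and $C$ denotes constants which depend only on $T$, $p$, $\E|\Lambda_0|$ and the parameters of \eqref{eds}.

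\medskip\noindent\textbf{Step 1: the approximation.}
Let $v=(1,2,\dots,n)$, and let $g(\lambda)=\min_{1\leq i\leq n}(\lambda^i-\lambda^{i-1})$ be the smallest gap, so that $g(\lambda+\delta v)=g(\lambda)+\delta$. For $\delta\in(0,1]$, we define a right-continuous process $\Lambda^\delta$ as follows. It starts from $\Lambda_0+2\delta v\in D$ and follows \eqref{eds} until $g$ equals $\delta$. It then jumps by $\delta v$, follows \eqref{eds} again until $g$ equals $\delta$, and so on. This only requires solving an equation with smooth coefficients in $D$ (Lemma \ref{ito}). If $N^\delta_t$ is the number of jumps in $(0,t]$, then
\begin{equation}\label{approx}
\Lambda^\delta_t=\Lambda_0+\int_0^t\sigma(\Lambda^\delta_s)d\mathbf B_s+\int_0^tb(\Lambda^\delta_s)ds+J^\delta_t\,v,\qquad J^\delta_t=\delta(2+N^\delta_t).
\end{equation}
For an integer $m$, let $\tau_m=\inf\{t\geq0:N^\delta_t+|\Lambda^\delta_t|\geq m\}$. Before $\tau_m$, the process makes fewer than $m$ jumps and stays in the compact subset $\{g\geq\delta,\ |\lambda|\leq m\}$ of $D$. So it is well defined up to each $\tau_m$, and the stochastic integrals in Step 2, stopped at $\tau_m$, are martingales.

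\medskip\noindent\textbf{Step 2: counting the jumps.}
We claim that $\tau_m\to\infty$ a.s.\ and that
\begin{equation}\label{estimate}
\delta^p\,\E N^\delta_T+\E\int_0^TH(\Lambda^\delta_s)ds\leq C .
\end{equation}
Let $y=\E N^\delta_{T\wedge\tau_m}\leq m$. We sum the coordinates in \eqref{approx} and use $\sum_ib_i(\lambda)=n\alpha-2\gamma|\lambda|$. Gr\"onwall's lemma gives
\begin{equation}\label{moment}
\E|\Lambda^\delta_{t\wedge\tau_m}|\leq C(1+\delta y),\qquad t\leq T .
\end{equation}
Since $\Phi(\lambda)\leq n^2|\lambda|^p$, Jensen's inequality yields $\E\Phi(\Lambda^\delta_{t\wedge\tau_m})\leq C(1+\delta^py^p)$ for $t\leq T$.

A jump increases every term of $\Phi$, and turns one of them from $\delta^p$ into $(2\delta)^p$. It\^o's formula between the jumps and Lemma \ref{key} thus give
\begin{align*}
(2^p-1)\delta^py+c\,\E\int_0^{T\wedge\tau_m}H(\Lambda^\delta_s)ds
&\leq\E\Phi(\Lambda^\delta_{T\wedge\tau_m})+2|\gamma|\int_0^T\E\Phi(\Lambda^\delta_{s\wedge\tau_m})ds\\
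&\leq C(1+\delta^py^p).
\end{align*}
As $p<1$, we have $Cy^p\leq\frac12(2^p-1)y+C'$ for a constant $C'$ of the same kind. So the last term can be absorbed on the left, and \eqref{estimate} holds with $T\wedge\tau_m$ in place of $T$, uniformly in $m$ and $\delta$. Together with \eqref{moment}, this gives
\[
m\,\PP(\tau_m\leq T)\leq y+\E|\Lambda^\delta_{T\wedge\tau_m}|\leq C\delta^{-p}.
\]
Hence $\tau_m\to\infty$ a.s., and \eqref{estimate} follows by monotone convergence. In particular,
\begin{equation}\label{small}
\E J^\delta_T\leq C\delta^{1-p}.
\end{equation}

\medskip\noindent\textbf{Step 3: convergence.}
Let $0<\delta'\leq\delta\leq1$ and $\Delta=\Lambda^\delta-\Lambda^{\delta'}$. Lemma \ref{contraction} applies between the jumps of the two processes, and a jump increases $|\Delta|$ by at most its own norm. Therefore
\[
e^{2\gamma t}|\Delta_t|\leq M_t+C\big(J^\delta_t+J^{\delta'}_t\big),\qquad t\leq T,
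\]
where $M$ is a local martingale started from $0$. By localization, Fatou's lemma and \eqref{small}, we get $\E|\Delta_\rho|\leq C\delta^{1-p}$ for every stopping time $\rho\leq T$. For $\eta>0$, the choice $\rho=T\wedge\inf\{t:|\Delta_t|>\eta\}$ gives
\[
\PP\Big(\sup_{t\leq T}|\Lambda^\delta_t-\Lambda^{\delta'}_t|>\eta\Big)\leq\frac{C\delta^{1-p}}{\eta}.
\]
Let $\delta_k=2^{-k}$, and take $\delta=\delta_k$, $\delta'=\delta_{k+1}$, $\eta=k^{-2}$. By the Borel--Cantelli lemma, $\Lambda^{\delta_k}$ converges a.s., locally uniformly in time, to an adapted $\overline D$-valued process $\Lambda$. This process is continuous, because the jumps of $\Lambda^{\delta_k}$ have norm $\delta_k|v|$.

\medskip\noindent\textbf{Step 4: the limit is a solution.}
We pass to the limit in \eqref{approx} on $[0,T]$. By \eqref{small}, $J^{\delta_k}_T\to0$ a.s. Since $\sigma$ is continuous on $\overline D$, the stochastic integrals converge uniformly in probability to $\int_0^\cdot\sigma(\Lambda_s)d\mathbf B_s$. After extracting a subsequence, they converge uniformly a.s.

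It remains to treat the drift. By \eqref{estimate} and Fatou's lemma, a.s.
\[
\liminf_{k\to\infty}\int_0^TH(\Lambda^{\delta_k}_s)ds<\infty .
\]
Fix such an outcome, and a further subsequence along which these integrals are bounded. For $\lambda\in D$ and $1\leq i<j\leq n$,
\[
\frac1{(\lambda^j-\lambda^i)^{1-p}}\leq H(\lambda),\qquad
\left(\frac{\lambda^i+\lambda^j}{\lambda^j-\lambda^i}\right)^{2-p}\leq|\lambda|^{1-p}H(\lambda).
\]
The first bound and Fatou's lemma show that $\Lambda_s\in S$ for almost every $s\leq T$. At these times $b(\Lambda^{\delta_k}_s)\to b(\Lambda_s)$. Since the paths are uniformly bounded on $[0,T]$, the second bound shows that the functions $s\mapsto b(\Lambda^{\delta_k}_s)$ are bounded in $L^{2-p}(0,T)$. As $2-p>1$, they are uniformly integrable, so they converge to $s\mapsto b(\Lambda_s)$ in $L^1(0,T)$. Thus $\Lambda$ is a global strong solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
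Let $\Lambda$ be the global strong solution. Every local solution is a restriction of $\Lambda$, which settles existence and uniqueness. In $\overline D$ we have
\[
\{\lambda^2\leq\epsilon\}\subset\{\lambda^1\leq\epsilon,\ \lambda^2-\lambda^1\leq\epsilon\}\subset\{\lambda^2\leq2\epsilon\},
\]
so that, by continuity, $\zeta=\inf\{t\geq0:\lambda^2_t=0\}$.

\medskip\noindent\textbf{(i)}
Here $a+\beta\geq1$. For $2\leq k\leq n$, let $Z$ be the set of points of $\overline D$ with exactly $k$ zero coordinates. The function $R_k$ vanishes on $Z$ and is positive on $S$. Near a point of $Z$, the denominators in \eqref{partial} are bounded away from zero. There, for some $K\geq0$,
\[
\A R_k\geq k\big(a+(k-1)\beta\big)-KR_k\geq2-KR_k .
\]
By Lemma \ref{polar}, none of these sets is visited at a positive time. Since $\lambda^2_0>0$, we get $\zeta=\infty$ a.s.

\medskip\noindent\textbf{(ii)}
Here $\nu=\min(\frac12,1-a-\beta)$ is positive. Since $\gamma\geq0$, \eqref{partial} gives $\A R_2\leq2(a+\beta)$, so that
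\[
\A R_2^\nu=\nu R_2^{\nu-1}\big(\A R_2+2\nu-2\big)\leq0\quad\text{on }S .
\]
The process $r_t=\lambda^1_t+\lambda^2_t$ is positive on $[0,\zeta)$. On this interval, It\^o's formula gives
\[
0<r_t^\nu\leq r_0^\nu+M_t,\qquad\langle M\rangle_t=4\nu^2\int_0^tr_s^{2\nu-1}ds,
\]
where $M$ is a stochastic integral. As $M$ is bounded below, Lemma \ref{dds} shows that it converges at $\zeta$ and that $\int_0^\zeta r_s^{2\nu-1}ds<\infty$. In particular $r$ is a.s.\ bounded on $[0,\zeta)$. Since $2\nu-1\leq0$, the integrand is then bounded away from zero, which forces $\zeta<\infty$.

\medskip\noindent\textbf{(iii)}
At a time $t$ as in (iii), we have $\lambda^2_t>0$ and the coordinates take at most $n-2$ distinct values. It is therefore enough to fix one of the finitely many equivalence relations $\sim$ on $\{1,\dots,n\}$ with at most $n-2$ classes, and to apply Lemma \ref{polar} to
\[
Z=\{\lambda\in\overline D:\ \lambda^2>0,\text{ and }\lambda^i=\lambda^j\text{ if and only if }i\sim j\}.
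\]
Let $x=(\sqrt{\lambda^1},\dots,\sqrt{\lambda^n})$, and let $\Pi$ be the orthogonal projection which subtracts from each coordinate the mean over its class. Its rank is $n$ minus the number of classes, so it is at least $2$. We take
\[
R(\lambda)=\sum_{i=1}^n(\Pi x)_i^2 .
\]
This function is zero on $Z$ and positive on $S$. It depends only on the coordinates in the set $I$ of indices whose class is not a singleton. These coordinates are positive on $Z$, so $R$ is smooth near each point of $Z$. Since $\partial R/\partial x^i=2(\Pi x)_i$, it satisfies \eqref{bessel}.

In the variables $x$, the generator acts on functions of $(x^i)_{i\in I}$ as
\[
\sum_{i\in I}\Bigg[\frac12\frac{\partial^2}{\partial(x^i)^2}+\Bigg(\frac\beta2\sum_{j\sim i,\,j\neq i}\frac1{x^i-x^j}+h_i\Bigg)\frac{\partial}{\partial x^i}\Bigg],
\]
where
\[
h_i=\frac{a-1}{2x^i}-\gamma x^i+\frac\beta2\sum_{j\not\sim i}\frac1{x^i-x^j}+\frac\beta2\sum_{j\neq i}\frac1{x^i+x^j}
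\]
is bounded near each point of $Z$. For $i\sim j$ we have $(\Pi x)_i-(\Pi x)_j=x^i-x^j$, and hence
\[
\A R=\operatorname{rank}\Pi+\beta\,\#\{(i,j):i<j,\ i\sim j\}+2\sum_{i\in I}(\Pi x)_ih_i .
\]
The first two terms add up to at least $2+\beta$, and the last one tends to $0$ at each point of $Z$. So $\A R\geq2$ near each such point, and Lemma \ref{polar} applies with $K=0$.
\end{proof}

\section{Appendix}

The first fact is It\^o's existence theorem \cite[Theorem IX.2.1]{RY}, after localization.

\begin{lemma}\label{ito}
Let $\sigma$ and $b$ be locally Lipschitz on an open set $O\subset\R^n$, let $\rho$ be a stopping time, and let $\xi$ be an $\mathcal F_\rho$-measurable point of $O$. On $\{\rho<\infty\}$, the equation $dX_t=\sigma(X_t)d\mathbf B_t+b(X_t)dt$, $X_\rho=\xi$, has a unique maximal adapted solution in $O$. If its lifetime is finite, it leaves every compact subset of $O$ before that time.
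\end{lemma}

The second is Tanaka's formula, combined with Le Gall's criterion for the vanishing of local time \cite[Theorem VI.1.2 and Lemma IX.3.3]{RY}.

\begin{lemma}\label{tanaka}
If a real continuous semimartingale satisfies $d\langle X\rangle_t\leq C|X_t|dt$, its local time at $0$ vanishes, and $d|X_t|=\sgn(X_t)dX_t$ with $\sgn(0)=-1$.
\end{lemma}

The third follows from the representation of a continuous local martingale as a time-changed Brownian motion \cite[Section V.1]{RY}.

\begin{lemma}\label{dds}
Let $M$ be a continuous local martingale on a stochastic interval $[\rho,\tau)$, where $\tau$ may be infinite. Almost surely on the event that $M$ is bounded above or bounded below on this interval, $M_t$ and $\langle M\rangle_t$ have finite limits as $t\uparrow\tau$.
\end{lemma}

\end{document}
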